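# Polylogarithmic and Exact Simulation of the Joint Extrema of Lévy Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an algorithm that generates one path of a Lévy process in $\mathbb R^d$ and returns its supremum, in any direction and over any time interval, with almost sure error at most $\epsilon$ at a cost polynomial in $\log(1/\epsilon)$. It needs no sampler for the increments. It covers processes built from a Gaussian part, finitely many arbitrary jumps and completely monotone jumps, including the stable, CGMY and multivariate normal inverse Gaussian (NIG) models. Under non-degeneracy conditions we deduce exact samplers, whose running times have moments of all orders, for the process killed outside a polyhedron, for the position jointly with the suprema and infima of all coordinates, and for the time and place of first exit. We also prove that the stick-breaking algorithm, which converges geometrically for one extremum, has no analogue for two: an algorithm that sees only increments has a worst-case error that decays at best polynomially.

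## 1. Introduction

Let $X$ be a Lévy process in $\mathbb R^d$, observed on $[0,1]$; other horizons follow by rescaling time. For $d=1$, González Cázares, Mijatović and Uribe Bravo [16] showed that the position, the supremum and its time can be simulated with an error decaying geometrically in the cost, provided the increments of $X$ can be sampled. Their stick-breaking algorithm rests on the law of the concave majorant [22].

That result concerns one extremum of one coordinate. Double-barrier options, finite buffers and the first default among several firms depend on several extrema of the same path, and the concave majorant does not describe how these are coupled. This leads to the question: *can several extrema be simulated jointly, with an error that decays faster than every power of the cost, or with no error at all?* We show that this is impossible from increments alone. It becomes possible when the algorithm uses the Lévy measure, for a class containing the standard models.

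### 1.1. Contribution

The paper has three contributions: (I) access to all linear extrema of a path at polylogarithmic cost (Theorem 1); (II) exact samplers for two-sided and multivariate problems (Theorem 2); (III) a lower bound for algorithms based on increments (Theorem 3). We describe (I) here and the others in Section 2.

We consider processes of the form
$$X_t=bt+\Sigma W_t+J_t+\sum_{k\ge1}\tilde Z^k_t,\qquad \tilde Z^k_t=Z^k_t-\mathbb EZ^k_t. \tag{1.1}$$
The terms are independent, $W$ is a standard Brownian motion and $J$ is any compound Poisson process. The *layer* $Z^k$ is compound Poisson with rate $\lambda_k\ge0$ and counting process $N^k$. Its jumps have the law of
$$Gv_k+A_kB,\qquad G\sim\mathrm{Gamma}(j_k,1),\qquad B\mid G\sim N(0,G\,\mathrm{Id}),$$
where $j_k\in\mathbb N$, $v_k\in\mathbb R^d$ and $A_k\in\mathbb R^{d\times d}$.

Cost is measured in the real-number model. Arithmetic, comparisons, elementary functions, uniform draws, and the normal, gamma and beta quantile functions each cost one unit. We call a random variable $V\ge0$ *tame* if $\mathbb P(V>x)\le C\exp(-x^c)$ for some $c,C>0$ and all $x\geq0$. Tame variables have all moments, and polynomials in tame variables are tame. The constants $c,C$ and the polynomial $\mathrm{poly}(\cdot)$ may depend on the problem data and change between occurrences.

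**Assumption 1.** The process has the form (1.1) and, for a known $K\ge1$ and all $k$,
$$j_k\le Kk^K,\qquad \lambda_k\le \exp(Kk^K),\qquad (1+\lambda_k)\big(|v_k|^2+\|A_k\|^2\big)\le K\exp(-k^{1/K}). \tag{1.2}$$
The algorithm is given $b$ and $\Sigma$, can evaluate $(\lambda_k,j_k,v_k,A_k)$ at cost $\mathrm{poly}(k)$, and can sample $J$ on $[0,1]$ at tame cost.

Section 3 verifies this for the usual models, of finite or infinite variation. No moment condition is imposed.

**Theorem 1.** *Under Assumption 1 there are an algorithm, a copy of $X$ on the probability space of the algorithm, and a tame variable $\Xi$ such that the following holds almost surely. For every unit vector $u$, every interval $I\subset[0,1]$ and every $n\in\mathbb N$, the algorithm returns a number within $2^{-n}$ of*
$$\sup_{t\in I}\langle u,X_t\rangle$$
*at cost at most $\mathrm{poly}(n+\Xi)$.*

All answers refer to the same path, and the queries $(u,I,n)$ may be chosen adaptively. In particular, the position and the suprema and infima of all coordinates are obtained jointly, with guaranteed error $\epsilon$, at expected cost $\mathcal O(\log^C(1/\epsilon))$. Applying the theorem to $(X_t,t)$ covers barriers that move linearly in time.

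A *cell of level $l$* is a closed dyadic interval of length $2^{-l}$. For $J=0$ and a cell $I_0$, the algorithm is the following branch-and-bound search. The integers $m,l_*\le\mathrm{poly}(n)$ and the radii $R(I)$ are specified in Subsection 4.3.

> **BB-Alg.** *Input:* a direction $u$, a cell $I_0$ and a precision $n$.
> 1. Let $Y$ be the projection on $u$ of (1.1), truncated to $m$ layers. Set $\mathcal I=\{I_0\}$.
> 2. Evaluate $Y$ at the endpoints of the cells in $\mathcal I$. Let $\mathcal M$ be the largest value seen so far.
> 3. Delete every $I\in\mathcal I$ with $\max_{\partial I}Y+R(I)\le\mathcal M$.
> 4. If the current level is below $l_*$, halve the remaining cells and go to step 2.
> 5. Approximate the supremum over each remaining cell by listing its jumps. Return the largest of these values and $\mathcal M$.

The truncated process may have exponentially many jumps in $n$. Two facts make the search cheap. Sums of jumps can be read off without generating the summands, and their fluctuations obey almost sure bounds known in advance (Lemma 1). Moreover, a random walk makes few visits to a neighbourhood of its maximum, whatever its drift or asymmetry (Lemma 2).

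### 1.2. Connections with existing literature

Stick-breaking has been used for exact and $\epsilon$-strong simulation of stable processes [14, 15], for tempered stable processes [13], and together with a Gaussian approximation of small jumps [12]. These works concern one extremum or one majorant. For several extrema, the general-purpose tools are the random walk approximation and the Gaussian approximation of small jumps, whose errors decay polynomially.

Figueroa-López and Tankov [9] bisect Lévy bridges adaptively, using the transition density, to simulate a process killed outside an interval with controlled bias. Avramidis and L'Ecuyer [1] enclose variance gamma paths using gamma bridges. For $d=1$, Boyarchenko and Levendorskiĭ [7] evaluate the joint distribution function of the position and both extrema to very high precision by deterministic contour integration. We know of no earlier result like Theorem 1 for jumps of infinite variation.

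Several of our ingredients have precedents:

- Adaptive search finds the Brownian maximum at polylogarithmic cost [17]; see also [23].
- Almost sure enclosures of Brownian paths are built in [2, 3]. Sampling the finitely many exceptional coefficients in advance is the idea of [3].
- Answering partial-sum queries through a lazily generated tree appears in [10].
- Writing exponential laws as gamma mixtures with a common scale is classical [21].
- The passage from approximate to exact samples uses the "refine until accept/reject" principle of Blanchet and Murthy [4] and a dyadic form of Neal's slice sampler with shrinkage [19].

### 1.3. Organisation

Section 2 states the results on exact simulation and the lower bound. Section 3 gives examples. Section 4 contains the proofs of the theorems.

## 2. Exact simulation: theory and limits

### 2.1. Killed processes, joint extrema and first exit

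Write $\mathbb Ee^{i\langle\xi,X_t\rangle}=e^{-t\Psi(\xi)}$. Let $\overline X$ and $\underline X$ be the coordinatewise running supremum and infimum. We use a condition of Orey's type.

**Assumption 2.** For some $\alpha,c>0$, we have $\operatorname{Re}\Psi(\xi)\ge c|\xi|^\alpha$ for all large $|\xi|$.

Fix finitely many $u_i\in\mathbb R^d\setminus\{0\}$, $u_i^0\in\mathbb R$ and $a_i>0$, and put
$$Y^i_t=\langle u_i,X_t\rangle+u_i^0t,\qquad \tau=\inf\{t\ge0: Y^i_t>a_i\text{ for some }i\}.$$
Thus $\tau$ is the exit time from a polyhedron, for instance an interval, whose faces may move. Two conditions on a real Lévy process $Y$ will appear.

**(R)** $\liminf_{t\downarrow0}\min\{\mathbb P(Y_t>0),\mathbb P(Y_t<0)\}>0$.

**(S)** For some $\gamma\in(0,2)$, the exponent of $Y$ is $\mathcal O(|\xi|^\gamma)$ at infinity. On $(0,\infty)$ its Lévy measure has a density, which is bounded on $[1,\infty)$ and lies between two positive multiples of $y^{-1-\gamma}$ on $(0,1)$.

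**Theorem 2.** *Under Assumptions 1 and 2, each of the following vectors can be sampled exactly at tame cost:*

*(a) the killed position $(\mathbf 1_{\{\tau>1\}},X_1\mathbf 1_{\{\tau>1\}})$;*

*(b) the vector $(X_1,\overline X_1,\underline X_1)\in\mathbb R^{3d}$, if every coordinate of $X$ satisfies (R);*

*(c) the exit triplet $(\sigma,X_{\sigma-},X_\sigma)$, where $\sigma=\min\{\tau,1\}$, if every $Y^i$ satisfies (S).*

*Without (R) or (S), the time $\sigma$ of the path in Theorem 1 can be found to within $2^{-n}$ at cost $\mathrm{poly}(n+V)$, for all $n$ and a single tame $V$.*

The algorithms do not need to know the constants in Assumption 2, (R) or (S).

#### 2.1.1. Comparison

Chi [8] samples the exit from an interval exactly for a class of processes of bounded variation. Walk-on-spheres [18] samples the exit position of an isotropic stable process, but not the exit time. One-dimensional jump diffusions are treated in [20]. The exact sampler of [4], for multidimensional reflected Brownian motion, has infinite expected running time. In Theorem 2 each additional digit has only polynomial cost, which makes all moments of the running time finite.

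Our results concern complexity. The degrees of the polynomials are large, we have not optimised them, and we report no implementation. For a single extremum of a process with samplable increments, the approximation in [16] is cheaper. We do not cover all Lévy measures, and we do not sample exactly the times of the extrema or the time of an exit by creeping.

### 2.2. Increments do not suffice

An *increment algorithm* chooses times $t_1,t_2,\ldots\in(0,1]$ adaptively, using its own randomness. At each call it receives an independent sample from the law of $X_{t_i}$. It has no other information about $X$.

Let $\mathcal F$ be the class of real compound Poisson processes with rate $2$ and jumps in $[-3,3]$. Stick-breaking is an increment algorithm, and its underlying representation holds for every Lévy process [11]. With $N$ calls it approximates either extremum with mean error $\mathcal O(2^{-N})$, uniformly over $\mathcal F$.

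**Theorem 3.** *(a) There is an absolute constant $c>0$ with the following property. For every increment algorithm making at most $N$ calls, there is $X\in\mathcal F$ for which the $L^1$-Wasserstein distance between the law of the output and that of $\overline X_1-\underline X_1$ is at least $cN^{-7}$.*

*(b) No increment algorithm that stops almost surely samples $\overline X_1-\underline X_1$ exactly for all $X\in\mathcal F$.*

Part (a) persists if a sufficiently small Brownian component is added to the processes in $\mathcal F$, since an algorithm can add that component to its samples itself.

## 3. Examples

**Proposition 1.** *A representation (1.1) satisfying (1.2) exists for:*

*(i) every real Lévy process of Blumenthal–Getoor index less than $2$ whose Lévy measure is a finite measure plus $f(x)dx$, with $x\mapsto f(\pm x)$ completely monotone on $(0,\infty)$;*

*(ii) every process $vS_t+AW'_{S_t}$ in $\mathbb R^d$, where $W'$ is a Brownian motion and $S$ is an independent subordinator of index less than $1$ with a completely monotone Lévy density;*

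*(iii) linear images and finite independent sums of such processes and of compound Poisson processes.*

*Proof.* Consider the positive jumps in (i). By Bernstein's theorem, $f(x)=\int_{(0,\infty)}\theta e^{-\theta x}\varrho(d\theta)$, and $\varrho((0,1])<\infty$ since $\int_1^\infty f<\infty$. Choose $p<2$ with $\int_0^1x^pf(x)dx<\infty$. Then $\int_{(1,\infty)}\theta^{-p}\varrho(d\theta)<\infty$, so $\varrho((2^{r-1},2^r])\le C2^{pr}$ for $r\ge1$.

For $\theta\in(2^{r-1},2^r]$, an exponential variable of rate $\theta$ is a geometric sum of exponentials of rate $2^r$, with success probability $\theta2^{-r}>1/2$. Hence jumps of law $2^{-r}\mathrm{Gamma}(j,1)$ occur at rate
$$\lambda_{r,j}=\int_{(2^{r-1},2^r]}\theta2^{-r}(1-\theta2^{-r})^{j-1}\varrho(d\theta)\le C2^{pr-j}. \tag{3.1}$$
The terms with $j>3r$ and those with $\theta\le1$ have finite total rate, and we put them in $J$. List the other pairs $(r,j)$ lexicographically. The index $k$ is then of order $r^2$, and $(1+\lambda_{r,j})4^{-r}\le C2^{-(2-p)r}$ gives (1.2). Negative jumps are treated in the same way.

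For (ii), decompose $S$ as above with $p<1$, and take $v_k=2^{-r}v$ and $A_k=2^{-r/2}A$. For (iii), transform the coefficients and interleave the layers. ∎

For a tempered stable density $f(x)=C_0e^{-\eta x}x^{-1-\beta}$, we have
$$\theta\varrho(d\theta)=\frac{C_0}{\Gamma(1+\beta)}(\theta-\eta)^\beta\mathbf 1_{\{\theta>\eta\}}d\theta,$$
so (3.1) is an elementary integral. The values of $\theta$ contributing to $J$ form a finite Poisson process, obtained by thinning the intensity $C\theta^{\beta-1}\min\{1,\theta^{-3}\}d\theta$ on $(\eta,\infty)$. The corresponding jump is exponential of rate $\theta$, plus an independent $2^{-r}\mathrm{Gamma}(3r,1)$ variable if $\theta>1$.

Thus Assumption 1 holds in full for the one-dimensional stable and CGMY processes. By (ii) it also holds for the multivariate variance gamma, NIG and isotropic stable processes. For these models, the exponents and small-time limits give the following.

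- Theorem 2(a) applies to all of them in non-degenerate form, except variance gamma.
- All of Theorem 2 applies to non-degenerate multivariate NIG processes and to CGMY processes of index in $[1,2)$, with any drift.
- Parts (a) and (b) apply whenever $\Sigma$ is invertible. This includes correlated Brownian motions in any dimension.

## 4. Proofs and technical results

Write $s_k(u)=(\langle u,v_k\rangle^2+|A_k^\top u|^2)^{1/2}$. We discard the null event on which two jumps coincide or a jump occurs at a dyadic time.

### 4.1. The construction of the path

Fix a layer $k$ and put $j=j_k$. Its $i$th jump is described by $(E_i,G_i,B_i)$, where the $E_i$ are standard exponentials and the jump time is $(E_1+\dots+E_i)/\lambda_k$. For a set $I$ of indices, let $E(I),G(I),B(I)$ denote the corresponding sums.

Divide $\mathbb N$ into block $0$, equal to $\{1\}$, and blocks $a\ge1$, equal to $(2^{a-1},2^a]$. Halve each block repeatedly down to singletons, and call all the resulting sets *nodes*. Below, $\mathcal N$ denotes a fresh standard normal vector.

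For a block $I$, let $E(I)$ and $G(I)$ be independent gamma variables of shapes $|I|$ and $j|I|$, and let $B(I)=\sqrt{G(I)}\,\mathcal N$. For a node $I$ with halves $I',I''$, let $E(I')/E(I)$ and $G(I')/G(I)$ be independent symmetric beta variables with parameters $|I'|$ and $j|I'|$, and let
$$B(I')=\frac{G(I')}{G(I)}B(I)+\sqrt{\frac{G(I')G(I'')}{G(I)}}\;\mathcal N.$$
The sums over $I''$ are obtained by subtraction. By the gamma and Brownian bridge identities, the layer has the right law. We construct $W$ by the usual midpoint displacements.

Each scalar gamma, beta or normal variable is the quantile transform of its own uniform *seed*. Give rank $k+a$ to the seeds in block $a$ of layer $k$. Give rank $1$ to the seeds of $W_1$, and rank $l+1$ to those of the displacements in cells of level $l$. After adding unused seeds, there are exactly $(2d+2)2^r$ seeds of rank $r$. Define
$$\Lambda=\max\Big\{1,\ \sup_U\big(-\log\min\{U,1-U\}-3\operatorname{rank}(U)\big)\Big\}.$$
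A union bound gives $\mathbb P(\Lambda>x)\le Ce^{-x}$.

The algorithm samples $\Lambda$ first. Represent $\min\{U,1-U\}$ as $(1-e^{-\mathcal E})/2$, where $\mathcal E$ is the first point of a unit Poisson process attached to the seed. A fair coin decides whether $U<1/2$. For a seed of rank $r$, call the Poisson points in $[0,4^{-r}]$ *early*.

The total number of early points is Poisson with mean $2d+2$. Each has rank $r$ with probability $2^{-r}$, and then a uniform seed and position. So all of them can be sampled at tame cost. A seed without an early point has $\min\{U,1-U\}\ge4^{-r-1}\ge e^{-3r}$ and does not affect $\Lambda$. When it is first needed, we draw it with $\mathcal E$ equal to $4^{-r}$ plus a standard exponential. Seeds are stored in a tree indexed by their addresses, so retrieval costs $\mathrm{poly}(r)$.

**Lemma 1.** *There is an increasing polynomial $P$, determined by $K$ and $d$, such that the following hold almost surely.*

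*(a) For all $k$, $u$ and $0\le s<t\le1$, with $\mu=\lambda_k(t-s)$,*
$$|\langle u,\tilde Z^k_t-\tilde Z^k_s\rangle|\le P(k+\Lambda)s_k(u)\sqrt{1+\mu},\qquad N^k_t-N^k_s\le P(k+\Lambda)(1+\mu).$$

*(b) On each cell of level $l$, the oscillation of $W$ is at most $P(l+\Lambda)2^{-l/2}$.*

*(c) The values $N^k_t$ and $Z^k_t$, and the time and pair $(G_i,B_i)$ of any given jump $i\le N_1^k$, are computed exactly at cost $\mathrm{poly}(k+\Lambda)$. The value of $W$ at a multiple of $2^{-l}$ is computed at cost $\mathrm{poly}(l)$.*

*Proof.* Fix $a$ and a node $I\subset(0,2^a]$. All relevant seeds lie in $[\delta,1-\delta]$, where $\delta=e^{-\Lambda-3(k+a)}$. Put $x=(a+1)\log(1/\delta)$.

Consider $E(I)$, or $G(I)$, or a coordinate of $B(I)$ with all the $G_i$ held fixed. This is a function of at most $a+1$ seeds. It is monotone in each, in a direction that does not depend on the others. A copy computed from fresh seeds is therefore at least as large with probability at least $\delta^{a+1}=e^{-x}$. The same holds with "at least as small".

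For $\kappa,x\ge1$, a gamma variable of shape $\kappa$ deviates from its mean by $3x\sqrt\kappa$ or more, in a given direction, with probability less than $e^{-x}$ [6, Sec. 2.4]. A standard normal exceeds $\sqrt{2x}$ with probability less than $e^{-x}$. Consequently,
$$\big|E(I)-|I|\big|+\big|G(I)-j|I|\big|+|B(I)|\le Q\sqrt{|I|},\qquad Q=\mathrm{poly}(k+a+\Lambda). \tag{4.1}$$
Any interval of integers in $(0,2^a]$ is a disjoint union of at most $3a+1$ nodes. So (4.1) holds for all such intervals after enlarging $Q$.

Take the least $a$ with $2^a-Q2^{a/2}>\lambda_k$. By (1.2), $a\le\mathrm{poly}(k+\Lambda)$, and by (4.1), $N^k_1<2^a$. Let $N=N^k_t-N^k_s$. The number $\mu$ lies between a sum of $(N-1)^+$ and a sum of $N+1$ consecutive $E_i$. Hence
$$|N-\mu|\le1+Q\sqrt{N+1},\qquad\text{and so}\qquad \sqrt{N+1}\le Q+\sqrt{\mu+2}.$$
With $I=(N^k_s,N^k_t]$ we have $\tilde Z^k_t-\tilde Z^k_s=(G(I)-j\mu)v_k+A_kB(I)$. Now (4.1) gives (a).

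The normal coefficients of $W$ at level $i$ are at most $C\sqrt{\Lambda+i}$ in size. Level $i$ therefore contributes at most $C\sqrt{\Lambda+i}\,\min\{2^{i/2-l},2^{-i/2}\}$ to the oscillation on a cell of level $l$. Summing over $i$ gives (b).

For (c), add the block sums of $E$ until they exceed $\lambda_kt$, and then descend through the last block. This visits $\mathcal O(a+1)$ nodes. Individual jumps and values of $W$ are found by a similar descent. ∎

By (a) and (1.2), the series (1.1) converges uniformly on $[0,1]$. Its sum is our copy of $X$.

### 4.2. Near-maxima of a random walk

**Lemma 2.** *Let $S_1,\dots,S_H$ have iid increments whose characteristic function satisfies $|\varphi(1/r)|\le\theta<1$ for some $r>0$. Let $M\ge1$ and $q\in\mathbb N$. Outside an event of probability $H(7/8)^q$, every interval $I$ of indices contains at most $C_\theta M^2q$ indices $i$ with $S_i\ge\max_IS-Mr$.*

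*Proof.* Put $l=\lceil8M\rceil$ and $\xi=1/(lr)$. The inequality $1-\cos(lx)\le l^2(1-\cos x)$, applied to the symmetrised increment, gives $1-|\varphi(\xi)|^2\ge(1-\theta^2)/l^2$. So $|\varphi(\xi)|^m\le1/4$ for some integer $m\le C_\theta M^2$. If $D$ is a sum of $m$ increments, then
$$3/4\le|1-\mathbb Ee^{i\xi D}|\le2\,\mathbb P(|D|>2Mr)+1/4.$$
Thus $\mathbb P(D>2Mr)\ge1/8$ or $\mathbb P(D<-2Mr)\ge1/8$. Reversing the order of the indices negates the increments and preserves the claim, so assume the former. Extend the walk to all indices.

For each $i_0\le H$, define stopping times by $\sigma_1=i_0$ and
$$\sigma_{p+1}=\min\{i\ge\sigma_p+m:S_i\ge S_{i_0}-Mr\}.$$
Suppose an interval has more than $qm$ near-maximal indices, the first being $i_0$. All of them satisfy $S_i\ge S_{i_0}-Mr$, so by induction $\sigma_{q+1}$ lies in the interval. The maximum over the interval is at most $S_{i_0}+Mr$. Hence $S_{\sigma_p+m}-S_{\sigma_p}\le2Mr$ for all $p\le q$. By the strong Markov property, this has probability at most $(7/8)^q$. Sum over $i_0$. ∎

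### 4.3. The proof of Theorem 1

Sample $J$ and split each query at its jump times. Their number is tame, so we may assume $J=0$. Replacing $n$ by $\max\{n,\lceil\Lambda\rceil\}$, we may also assume $\Lambda\le n$. All parameters below are deterministic functions of $n$.

*Parameters.* By Lemma 1, $\sup_{[0,1]}|X|\le\mathrm{poly}(n)$. With an error of at most $2^{-n-2}$, we round $u$ to a fixed lattice set $\mathcal U_n$ of at most $e^{Cn}$ vectors of norm at most $2$. By Lemma 1(a) and (1.2), dropping the layers beyond $m=\lceil Cn^K\rceil$ causes an error of at most $2^{-n-2}$. Let $Y$ be the projection of the truncated process.

Choose $l_*\le\mathrm{poly}(n)$ so that $2^{-l_*}\lambda_k\le1$ for all $k\le m$, and so that the drift and Brownian part of $Y$ together oscillate by at most $2^{-n-2}$ on each cell of level $l_*$. This is possible by (1.2) and Lemma 1(b).

A cell of level $l_*$ contains at most $\mathrm{poly}(n)$ jumps of $Y$, which we can list. By freezing the continuous part, we find the supremum of $Y$ over any of its subintervals to within $2^{-n-2}$. Every interval is a union of at most two such subintervals and $\mathcal O(l_*)$ cells. It therefore suffices to run BB-Alg on a cell $I_0$.

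For a cell $I$ of length $h\ge2^{-l_*}$, put
$$r_0=|\Sigma^\top u|\sqrt h,\qquad r_k=s_k(u)\sqrt{1+\lambda_kh}\quad(1\le k\le m).$$
Say that $I$ is *$k$-marked* if $k=0$ or layer $k$ jumps in $I$. Define
$$R(I)=L\sum_{k\le m:\ I\text{ is }k\text{-marked}}r_k,\qquad L=2P(m+l_*+n).$$

*Correctness.* The deviation of a function from its chord on $I$ is subadditive in the function, vanishes for linear functions, and is at most twice the oscillation. A compensated layer with no jump in $I$ is linear there. Lemma 1 thus gives $\sup_IY\le\max_{\partial I}Y+R(I)$. So a deleted cell contains no value above $\mathcal M$, and the output has the claimed accuracy. It also follows that, at each level, $\mathcal M$ is the maximum of $Y$ over all grid points of that level in $I_0$.

*Cost.* Suppose $I$ survives step 3. Then $R(I)>0$. Let $r_k>0$ be the largest term in the sum defining $R(I)$. An endpoint of the $k$-marked cell $I$ has a value within $Mr_k$ of the grid maximum on $I_0$, where $M=L(m+1)$.

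Fix $n$, $u\in\mathcal U_n$, a level, and $k$ with $r_k>0$ for which marked cells occur. Extend $Y$ to all times. The values of $Y$ at the right endpoints of successive $k$-marked cells have iid increments, and so do the values at the left endpoints. Each increment spans exactly one marked cell. We check the hypothesis of Lemma 2 for these two walks, with $r=r_k$.

For $k=0$, the Brownian part gives $|\varphi(1/r_0)|\le e^{-1/2}$. For $k\ge1$, a projected jump has characteristic function
$$\big(1-i\xi\langle u,v_k\rangle+\xi^2|A_k^\top u|^2/2\big)^{-j_k},$$
of modulus at most $(1+\xi^2s_k(u)^2)^{-1/2}$. Put $\mu=\lambda_kh$ and let $N$ be Poisson with mean $\mu$. Conditioning on the jump counts gives
$$|\varphi(1/r_k)|\le\mathbb E\Big[\big(1+\tfrac1{1+\mu}\big)^{-N/2}\,\Big|\,N\ge1\Big]\le\mathbb E\big[2^{-N/(2+2\mu)}\,\big|\,N\ge1\big]\le\tfrac12\big(1+2^{-1/6}\big).$$
The last step uses $\mathbb P(N\ge(1+\mu)/3\mid N\ge1)\ge1/2$. This is trivial for $\mu\le2$. For $\mu>2$ it holds because a median of $N$ is at least $\mu-\log2$.

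Apply Lemma 2 with $H=2^{l_*}$ and $q=\mathrm{poly}(n)+y$. Take a union bound over $n$, $u\in\mathcal U_n$, the level, $k$ and the two walks. These walks and parameters are defined without reference to $\Lambda$, so no conditioning on $\Lambda$ is involved. With probability at least $1-(7/8)^y$, at most $\mathrm{poly}(n+y)$ cells survive at each level, simultaneously for all queries. Processing a cell costs $\mathrm{poly}(n)$ by Lemma 1(c).

Let $\Xi$ be the sum of the least such integer $y$, the variable $\Lambda$, the number of jumps of $J$, and the cost of sampling $\Lambda$ and $J$. It is tame, which completes the proof. ∎

### 4.4. Anti-concentration estimates

Suppose a number $x\ne0$ is available to within $2^{-n}$ at cost $\mathrm{poly}(n+V)$. Then its sign is found at cost $\mathrm{poly}(V+\log^+(1/|x|))$. We control such margins by the following consequence of the union bound.

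**(U)** *If $\mu_n\ge0$ and $\mathbb P(\mu_n\le\epsilon)\le e^{p(n)}\epsilon^c$ for a polynomial $p$ and all $n\in\mathbb N$, $\epsilon>0$, then $\log(1/\mu_n)\le\mathrm{poly}(n)+V$ for all $n$, with $V$ tame.*

Indeed, $V=\sup_n\big(\log(1/\mu_n)-(p(n)+n)/c\big)^+$ has an exponential tail. In particular, $\log^+(1/\mu_N)$ is tame for every tame index $N$, independent of the $\mu_n$ or not.

We use two known facts about a real Lévy process $Y$ with exponent $\Psi_Y$. The first is the maximal inequality [5, Cor. 5.2]:
$$\mathbb P\Big(\sup_{s\le t}|Y_s|>r\Big)\le Ct\sup_{|\xi|\le1/r}|\Psi_Y(\xi)|\le C't(1+r^{-2}). \tag{4.2}$$

The second is the stick-breaking representation [22; 16, Eq. (1.1) and Thm 1]. Let $(\ell_i)$ be a uniform stick-breaking of $[0,t]$, with remainders $L_i$. Given these, let the $\xi_i$ be independent with the laws of $Y_{\ell_i}$. Let $g_t$ be the first time the running supremum equals $\overline Y_t$. Then
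$$(\overline Y_t,g_t)\overset d=\sum_{i\ge1}\big(\xi_i^+,\ell_i\mathbf 1_{\{\xi_i>0\}}\big),\qquad \sum_{i>n}\xi_i^+\overset d=\overline Y_{L_n}, \tag{4.3}$$
where $Y$ and $L_n$ are independent in the last expression.

**Lemma 3.** *Let the real process $Y$ satisfy Assumption 2. Each of the following events has probability at most $C\epsilon^c$, uniformly in $t\in[0,1]$ and $\epsilon>0$:*

*(a) $|\overline Y_t-a|\le\epsilon$, for a fixed $a>0$;*

*(b) under (R), $|\sup_{[0,t]}Y-\sup_{[t,1]}Y|\le\epsilon$;*

*(c) under (R), two of the times $0,g^+,g^-,1$ are within $\epsilon$ of each other, where $g^+$ and $g^-$ are the times of the supremum and infimum on $[0,1]$.*

*Proof.* We may assume $\epsilon$ is small. By Fourier inversion, $Y_s$ has a density bounded by $Cs^{-1/\alpha}$ for $0<s\le1$. Since $\ell_i/t$ is a product of $i$ independent uniforms, $\mathbb P(\ell_i\le\delta t)\le2^i\sqrt\delta$.

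Take $\delta=16^{-n}$. For each $i\le n$, condition on all variables in (4.3) except $\xi_i$. This gives, for every real $a$,
$$\mathbb P(|\overline Y_t-a|\le\epsilon)\le2^{1-n}+Cn\epsilon(16^n/t)^{1/\alpha}+\mathbb P\Big(\xi_1,\dots,\xi_n\le0,\ \sum_{i>n}\xi_i^+\ge a-\epsilon\Big). \tag{4.4}$$

(a) By (4.2) and (4.3), the last term is at most $C\,\mathbb EL_n\le C2^{-n}$. If $t\ge\epsilon^{\alpha/2}$, take $n$ to be a small multiple of $\log(1/\epsilon)$. Otherwise use $\mathbb P(\overline Y_t>a/2)\le Ct$.

(b) Condition (R) and the bound $\mathbb P(\pm Y_s>0)\ge\mathbb P(\pm Y_{s/m}>0)^m$ give $\rho>0$ with $\mathbb P(\pm Y_s>0)\ge\rho$ for all $s\in(0,1]$. The last term in (4.4) is then at most $(1-\rho)^n$. So for $t\ge1/2$, the bound in (a) holds uniformly in $a\in\mathbb R$, for both $Y$ and $-Y$. The quantity in (b) is the absolute difference of two independent variables with the laws of $\overline{(-Y)}_t$ and $\overline Y_{1-t}$. One of these horizons is at least $1/2$, which proves (b).

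(c) By (4.3), $\mathbb P(g_t\le\epsilon)\le(1-\rho)^n+2^{n+1}\sqrt{\epsilon/t}$ for every $n$. Therefore
$$\mathbb P(g_t\le\epsilon)\le C(\epsilon/t)^c. \tag{4.5}$$
The same holds for $t-g_t$ and for $-Y$. It remains to treat the event $|g^+-g^-|\le\epsilon$.

By (b), both times then lie a.s. in $(s,s+2\epsilon)$ for some $s\in\epsilon\mathbb Z_+$. Fix $r\le1$. Outside an event of probability $C\epsilon^{c/2}+Cr$, we have $s+2\epsilon\le1-\sqrt\epsilon$ and $|Y_1|>r$. Let $\theta_s$ be the first time the oscillation of $Y$ since $s$ exceeds $r$. Then $\theta_s\le s+2\epsilon$, which has probability at most $C\epsilon r^{-2}$ by (4.2).

The oscillation on $[s,\theta_s)$ is at most $r$, so one of the two global extrema equals the corresponding extremum over $[\theta_s,s+2\epsilon]$. By the strong Markov property and (4.5), this has conditional probability at most $C\epsilon^{c/2}$. Summing over $s$ gives the total bound $C(r+r^{-2}\epsilon^{c/2})$. Take $r=\epsilon^{c/6}$. ∎

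**Lemma 4.** *Let $Y$ satisfy (S), and let $\tau_a$ be its first passage time above $a>0$. Then $\mathbb P(\tau_a\le1,\ \Delta Y_{\tau_a}\le\epsilon)\le C\epsilon^c$.*

*Proof.* Set $\sigma_0=0$. While $\sigma_i<\tau_a$, put $D_i=\min\{a-Y_{\sigma_i},1/4\}$. Let $\sigma_{i+1}$ be the earlier of $\sigma_i+c_0D_i^\gamma$ and the first later time at which $|Y-Y_{\sigma_i}|>D_i/2$. For small $c_0$, (4.2) shows that the conditional mean duration of this step lies between $c_0D_i^\gamma/2$ and $c_0D_i^\gamma$.

The compensation formula now gives two conditional estimates.

- With probability at least some $p>0$, the step ends with a jump in $(2D_i,3D_i)$. If $D_i<1/4$, this jump crosses $a$.
- For $\delta\le1/4$, the step ends within $\delta D_i$ of $a$ with probability at most $C\delta$. Indeed, this requires a jump of size at least $D_i/4$ that falls in a given interval of length $2\delta D_i$.

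For $c\in(0,1)$, it follows that
$$\mathbb E\big[(D_i/D_{i+1})^c\mathbf 1_{\{\sigma_{i+1}<\tau_a\}}\,\big|\,\mathcal F_{\sigma_i}\big]\le1-p\mathbf 1_{\{D_i<1/4\}}+\frac{Cc}{1-c}.$$
Choose $c$ so that the last term is at most $p$. Then $D_i^{-c}\mathbf 1_{\{\sigma_i<\tau_a,\,\sigma_i\le1\}}$ is a supermartingale, except for a bounded additive drift at steps with $D_i=1/4$. The expected number of such steps started by time $1$ is bounded, since their mean durations are bounded below.

By optional stopping, with probability at least $1-C\epsilon^c$, every step started by time $1$ has $D_i>2\epsilon$. On this event the steps do not accumulate, because the path is càdlàg. If also $\tau_a\le1$, then $\tau_a=\sigma_{i+1}$ for some $i$, and $\Delta Y_{\tau_a}\ge D_i/2>\epsilon$. ∎

The next lemma shows that every cell contains enough randomness to move the path in all directions. For a cell $I$, let $q(I)$ be the least $q\in\mathbb N$ such that, as quadratic forms,
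$$\Sigma\Sigma^\top+\sum_{k\le q:\ Z^k\text{ jumps in }I}\big(v_kv_k^\top+A_kA_k^\top\big)\ge e^{-q}\,\mathrm{Id}. \tag{4.6}$$

**Lemma 5.** *Under Assumptions 1 and 2, $q(I)$ is tame for every random cell $I$ of tame level.*

*Proof.* Let $n$ be large, $R=16^{n/\alpha}$ and $|u|=1$. Let $\lambda_J$ be the rate of $J$. A projected jump of layer $k$ has second moment at most $2j_k^2s_k(u)^2$, so
$$c16^n\le\operatorname{Re}\Psi(Ru)\le R^2|\Sigma^\top u|^2+2\lambda_J+\sum_k\lambda_k\min\{2,j_k^2R^2s_k(u)^2\}.$$
By (1.2), the layers beyond $m=\lceil Cn^K\rceil$ contribute at most $1$. Those with $k\le m$ and $\lambda_k<4^n$ contribute at most $2m4^n$. Using (1.2) again, we obtain, uniformly in $u$,
$$|\Sigma^\top u|^2+\sum_{k\le m:\ \lambda_k\ge4^n}s_k(u)^2\ge e^{-\mathrm{poly}(n)}.$$
Outside an event of probability $m2^n\exp(-2^n)$, each layer in this sum jumps in every cell of level $n$. Then $q(I)\le\mathrm{poly}(n)$ for all cells of level at most $n$. ∎

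### 4.5. From approximations to exact samples

**Lemma 6.** *Let $F$ be a random vector in $\mathbb R^p$, $\phi:\mathbb R^p\to\mathbb R$ a random concave function, and $\mathcal H$ a $\sigma$-field. Suppose that $\mathcal K=\{y:\phi(y-F)>0\}$ is $\mathcal H$-measurable and that, given $\mathcal H$, the vector $F$ is uniform on $\mathcal K$. Suppose also that, for a tame $V$:*

- *$\phi(0)\ge e^{-V}$, and $\phi$ is $e^V$-Lipschitz on $[-1,1]^p$;*
- *$F$ and $\phi(z)$, for $z\in[-1,1]^p$, are available to within $2^{-n}$ at cost $\mathrm{poly}(n+V)$, and a Lipschitz bound at most $e^V$ is available at tame cost.*

*Then one can output, at tame cost, a vector that has exactly the conditional law of $F$ given $\mathcal H$.*

*Proof.* Draw $S$ uniformly from $[0,1)^p$. For $m\ge0$, let $Q_m(x)$ be the cube of the grid $S+2^{-m}\mathbb Z^p$ containing $x$. Draw $y_m$ uniformly from $Q_m(F)$, and output the first $y_m$ lying in $\mathcal K$. This happens at some $m\le C(1+V)$, since by then $Q_m(F)\subset\mathcal K$.

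Given $\mathcal H$ and $S$, the transition from $x\in\mathcal K$ to $y\in\mathcal K$ has density
$$\sum_{m\ge0}\mathbf 1_{\{Q_m(x)=Q_m(y)\}}\,2^{mp}\prod_{l<m}\big(1-2^{lp}\,|Q_l(x)\cap\mathcal K|\big).$$
The grids are nested, so this is symmetric in $x$ and $y$. Hence the uniform law on $\mathcal K$ is preserved.

The algorithm never needs $F$ itself. It needs only the cube $Q_m(F)$ and the sign of $\phi(y_m-F)$. Because of the random shift, $F$ is within $\epsilon$ of the boundary of its cube with probability at most $2p2^m\epsilon$.

For the sign, put $A=\{z:|\phi(z)|\le\epsilon\phi(0)\}$ and $\rho=\sqrt p\,2^{-m}$. Suppose two points of $A$ lie on one ray from the origin, at distances $r<r'\le\rho$. Concavity gives $\epsilon\ge1-r/r'-\epsilon$, so $r'-r\le2\epsilon\rho$. The part of $A$ in the ball of radius $\rho$ therefore has volume at most $C\epsilon\rho^p$. Hence $\mathbb P(y_m-F\in A)\le C\epsilon$. By (U), all the decisions together have tame cost. ∎

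### 4.6. The proof of Theorem 2

We use Theorem 1 for $(X_t,t)$. By Lemma 3(a) and (U), the signs of $\overline Y{}^i_t-a_i$ at any multiple $t$ of $2^{-n}$ are found at cost $\mathrm{poly}(n+V)$. Bisection in $t$ proves the last assertion of the theorem. In particular, we can decide at tame cost whether $\tau>1$.

For the exact samplers, we first find a discrete *label* describing the path. We then resample finitely many increments conditionally on that label, in such a way that the desired vector moves by a translation.

**Step 1: labels.** Let $\mathcal C$ be the $\sigma$-field generated by $J$ and all the $N^k$. Each possible value of the label will specify, $\mathcal C$-measurably:

- at most $3d$ distinct cells $I_r$, called *windows*;
- linear maps $T_r:\mathbb R^p\to\mathbb R^d$ of norm at most $2$;
- path functionals $F$ and $\psi$, with values in $\mathbb R^p$ and $\mathbb R$.

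The label will be found at tame cost, and its windows will have tame level. Two further properties will hold.

**(L1)** Almost surely, the label takes the given value if and only if $\psi(X)>0$. For the realised label, $\log^+(1/\psi(X))$ is tame.

**(L2)** Let $f_z$ be a path that is linear in $z\in\mathbb R^p$, starts at $0$, moves only inside the windows and has increment $T_rz$ over $I_r$. Then $F(X+f_z)=F(X)+z$, and $z\mapsto\psi(X+f_z)$ is concave.

*Case (a).* If $\tau\le1$, output $(0,0)$. Otherwise the label is "survival". Take the window $[0,1]$, the identity map, $F=X_1$ and $\psi=\min_i(a_i-\overline Y{}^i_1)$. Lemma 3(a) gives (L1). Property (L2) holds because a supremum of linear functions is convex.

*Case (b).* Let $g_i^\pm$ be the times of the extrema of coordinate $i$. Let $\ell$ be the least level at which, for every $i$, the cells containing $0,g_i^+,g_i^-,1$ are pairwise separated by at least $5d$ cells. It is tame by Lemma 3(c).

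The label consists of $\ell$ and the cells $K_i^\pm$ of that level containing $g_i^\pm$. We find it by comparing extrema over $[0,t]$ and $[t,1]$ at dyadic $t$. This has tame cost by Lemma 3(b) and (U). Put
$$F=\Big(X^i_1,\ \sup_{K_i^+}X^i,\ \inf_{K_i^-}X^i\Big)_{i\le d},$$
$$\psi=\min_i\min\Big\{\sup_{K_i^+}X^i-\sup_{[0,1]\setminus K_i^+}X^i,\ \ \inf_{[0,1]\setminus K_i^-}X^i-\inf_{K_i^-}X^i\Big\}.$$
The cells $K_i^\pm$ determine the coarser cells, so the minimality of $\ell$ imposes no further constraint on the path. Moreover, $\psi(X)$ is at least the smallest of the margins in Lemma 3(b), for the processes $\pm X^i$, at the endpoints of these cells. This proves (L1).

For each $i$, choose a window of level $\ell$ in each of the three gaps between the four cells. The gaps are long enough for a fixed rule to make all $3d$ windows distinct and different from every $K_{i'}^\pm$.

Let $z_{i,1},z_{i,2},z_{i,3}$ be the components of $z$ belonging to the earlier extremum, the later extremum and the endpoint of coordinate $i$. Put $z_{i,0}=0$. Assign to the window in the $r$th gap the increment $(z_{i,r}-z_{i,r-1})e_i$, where $e_i$ is the $i$th basis vector. On each $K_i^\pm$, coordinate $i$ is then shifted by the appropriate component of $z$. Each term of $\psi$ is an affine function of $z$ minus a convex one. This proves (L2).

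*Case (c).* If $\tau>1$, proceed as in (a). Otherwise, by Lemma 4, the exit occurs by a jump and $\log^+(1/|\Delta X_\tau|)$ is tame. By Lemma 1(a), the jumps of layer $k$ have size at most $\sqrt K\,P(k+\Lambda)\exp(-k^{1/K}/2)$. So the exit jump belongs to $J$ or to a layer of tame index.

For $n=1,2,\ldots$, locate $\tau$ in a cell of level $\mathrm{poly}(n)$ whose length is at most $1/\lambda_k$ for all $k\le n$. List the jump times $\theta$ of $J$ and of the first $n$ layers in this cell. Test whether $\theta=\tau$ by finding the signs of
$$\overline Y{}^i_{\theta-}-a_i\qquad\text{and}\qquad Y^i_\theta-a_i.$$

These jumps have total rate at most $e^{\mathrm{poly}(n)}$. Use the compensation formula, Lemma 3(a) and the density bound $Ct^{-1/\alpha}$. The probability that one of the displayed numbers, or $\theta$ itself, is at most $\epsilon$ in modulus for some such jump in $[0,1]$ is at most $e^{\mathrm{poly}(n)}\epsilon^c$. By (U), the exit jump is identified at tame cost, and $\log^+(1/\tau)$ is tame.

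The label records the source of the exit jump ($J$ or a layer), its ordinal number in that source, and the signs $\varepsilon_i$ of $Y^i_\theta-a_i$ at its time $\theta$. Take as window the largest cell $[0,2^{-\ell}]$ with $2^{-\ell}<\theta$, together with the identity map. Put
$$F=X_\theta,\qquad \psi=\min_i\min\big\{a_i-\overline Y{}^i_{\theta-},\ \varepsilon_i(Y^i_\theta-a_i)\big\}.$$
The preceding bounds give (L1), and (L2) holds as in case (a).

**Step 2: perturbing the path.** Fix a value of the label. In each window $I_r$, select the increment $w$ of $W$. Also select the pair $(G,B)$ of the first jump in $I_r$ of each layer $k\le q(I_r)$ that jumps there. The selection is $\mathcal C$-measurable. Collect these variables in a vector $\zeta$, which the algorithm knows exactly.

Let $\mathcal G$ be generated by $\mathcal C$, the unselected pairs, the increments of $W$ outside the windows, and its bridges inside them. Given $\mathcal G$, the path is an affine function of $\zeta$. Changing a pair adds a step to the path, and changing $w$ adds a linear ramp.

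Let $L_r$ be the linear map taking a change of the variables of $I_r$ to the change of the increment of $X$ over $I_r$. Then $L_rL_r^\top$ is the matrix in (4.6). Define $\mathsf Mz$ to have the components
$$L_r^\top(L_rL_r^\top)^{-1}T_rz.$$
Replacing $\zeta$ by $\zeta+\mathsf Mz$ adds a path $f_z$ as in (L2). In particular, $\mathsf M$ is injective. By Lemma 5, for the realised label the dimension of $\zeta$ and $\log^+\|\mathsf M\|$ are tame.

**Step 3: making the conditional law uniform.** Given $\mathcal G$, the density of $\zeta$ is proportional to a product of factors of three kinds:
$$\exp\Big(-\frac{|w|^2}{2|I_r|}\Big),\qquad \exp\Big(-G-\frac{|B|^2}{2G}\Big),\qquad G^\kappa\quad(\kappa=j_k-1-d/2).$$
For each factor, draw an independent standard exponential $e$, and record the *height* $\exp(-e)$ times the value of the factor. Given $\mathcal G$ and the heights, $\zeta$ is uniform on the bounded set where every factor exceeds its height.

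A point with coordinates $w',G',B'$ belongs to this set exactly when all the following functions are positive:
$$|w|^2+2|I_r|e-|w'|^2,\qquad 2G'\Big(G+\frac{|B|^2}{2G}+e-G'\Big)-|B'|^2,\qquad \operatorname{sgn}(\kappa)\big(G'-G\exp(-e/\kappa)\big). \tag{4.7}$$
Each function uses its own $e$, and the last is omitted if $\kappa=0$. All are concave in the primed variables. They depend on $\zeta$ and $e$ only through the heights.

Let $\phi(z)$ be the minimum of $\psi(X+f_z)$ and the functions (4.7) at $\zeta+\mathsf Mz$. Then $\phi$ is concave.

Condition further on the orthogonal projection of $\zeta$ onto the orthogonal complement of the range of $\mathsf M$. On the remaining affine space, $\zeta\mapsto F$ is an affine bijection by (L2). Finally, condition on the label taking the fixed value, which by (L1) is the constraint $\psi>0$. Then $F$ is uniform on $\{y:\phi(y-F)>0\}$, and this set is determined by the conditioning. There are countably many labels, so these conditionings combine into a $\sigma$-field $\mathcal H$ as in Lemma 6.

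**Step 4: cost.** Consider the minimum of $G$, $1/G$, $1/|B|$ and $1/|w|$, over all cells of level at most $n$ and the first jumps in them of the first $n$ layers. It satisfies the hypothesis of (U). So does the minimum of $e$ and $1/e$ over the first $n$ exponentials.

Together with (L1) and Step 2, this shows that $\phi(0)\ge e^{-V}$ and that $\phi$ has an explicit Lipschitz bound at most $e^V$ on $[-1,1]^p$, for a tame $V$. For $z$ in this cube, $f_z$ is piecewise linear with a tame number of pieces and slopes at most $e^V$. Hence Theorem 1 provides $F$ and $\phi(z)$ to within $2^{-n}$ at cost $\mathrm{poly}(n+V)$.

Lemma 6 now yields an exact copy $y$ of $F$ at tame cost. This proves (a) and (b). In (c), on $\{\tau\le1\}$ the time $\theta$ and the jump $\Delta X_\theta$ are known exactly. They are $\mathcal H$-measurable, because $\theta$ lies outside the window. Output $(\theta,y-\Delta X_\theta,y)$ in that case, and $(1,y,y)$ otherwise. ∎

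### 4.7. The proof of Theorem 3

Fix $x_1,\dots,x_H\in(1,2)$. Under $\mathbb P$, let $X$ jump by $-1$ at rate $1$ and by each $x_l$ at rate $1/H$. Under $\mathbb P_i$, replace the jump size $x_i$ by $x_i+1$. The idea is that an observed $x_i$ may really be a jump $x_i+1$ together with a jump $-1$.

Under either law, a call at time $t$ returns $\sum_ln_lx_l-m$, where $n_l$ counts the jumps of type $l$. Here $m$ is the number of downward jumps under $\mathbb P$, and that number minus $n_i$ under $\mathbb P_i$. For $m\ge0$, the probabilities of $(n_1,\dots,n_H,m)$ under $\mathbb P_i$ and $\mathbb P$ have ratio $t^{n_i}m!/(m+n_i)!$. Hence, for any event $A$ concerning the output,
$$\mathbb P_i(A)\ge\mathbb E\Big[\mathbf 1_A\prod_{\text{calls}}\frac{t^{n_i}m!}{(m+n_i)!}\Big]. \tag{4.8}$$
Write $\mathcal R=\overline X_1-\underline X_1$, and let $\hat{\mathcal R}$ be the output.

(b) Take $H=1$ and $x_1=3/2$. An exact algorithm outputs $3/2$ with positive probability under $\mathbb P$, and so also under $\mathbb P_1$ by (4.8). But under $\mathbb P_1$, the range $\mathcal R$ is an integer or at least $5/2$. This is a contradiction.

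(a) It suffices to treat large $N$. Put
$$H=25N^2,\qquad \delta=\frac1{4HN},\qquad x_l=1+(H+l)\delta,\qquad A_l=\{|\hat{\mathcal R}-x_l|<\delta/2\}.$$
Let $\omega$ be the largest Wasserstein error among the $H+1$ processes. We may assume $\omega\le\delta/100$. With $\mathbb P$-probability $e^{-2}$, the path has one upward jump and no others. By Markov's inequality, $\mathbb P(\bigcup_lA_l)\ge e^{-2}-1/50$.

Under $\mathbb P$, each of the following events has probability at most $1/50$:

- some call with $t\le1/(50N)$ contains an upward jump;
- the calls contain at least $50N$ downward jumps in total;
- some type of upward jump occurs twice in total.

For the last event, the total time queried is at most $N$, so the probability is at most $H(N/H)^2/2$.

Therefore, for some $i$, the event $A_i$ occurs without any of these three with probability at least $1/(20H)$. On that event, the product in (4.8) is at least $(50N)^{-2}$. Thus $\mathbb P_i(A_i)\ge cN^{-4}$.

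Under $\mathbb P_i$, we claim that $\mathcal R\ne x_i$ whenever the path has at most $N$ upward jumps. The range is the modulus of a sum of consecutive jumps. Modulo $1$, this sum equals a sum $f\in[0,1/2]$ of numbers $(H+l)\delta$, one for each upward jump in it. If $\mathcal R=x_i$, then $f\equiv\pm(H+i)\delta$ modulo $1$.

The minus sign would give $f>1/2$. With the plus sign there is exactly one upward jump in the sum, of type $i$, because any two terms total more than $2H\delta$. That jump has size $x_i+1$, which exceeds $\mathcal R$. This is impossible, and the claim follows.

Both $\mathcal R$ and $x_i$ are multiples of $\delta$. Hence $\mathbb P_i(|\mathcal R-x_i|<\delta)\le1/(N+1)!$, and
$$\omega\ge\frac\delta2\Big(cN^{-4}-\frac1{(N+1)!}\Big)\ge c'N^{-7}.\qquad ∎$$
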